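\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MSU}{\mathrm{MSU}}
\newcommand{\ku}{\mathrm{ku}}
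\newcommand{\bu}{\mathrm{bu}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\tjF}{\mathrm{tjF}}
\newcommand{\TJF}{\mathrm{TJF}}
\newcommand{\jF}{\mathrm{jF}}
\newcommand{\glone}{\mathrm{gl}_1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\Null}{\mathrm{Null}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\aj}{\mathrm{aj}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\mm}{/\!\!/}

\title{Algebraizing the Sharp Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sharp construction of Carmeli and Luecke produces $\EE_\infty$-orientations of a Tate spectrum $R^{t\T}$. For a class of rings $R$ of height at most two, we determine exactly when these orientations lift to the ring of functions on a punctured curve. The criterion is rational, and it implies the existence of the $\EE_\infty$-orientation that the sharp construction takes as input. We then give the spectrum $\tjF$ of connective topological Jacobi forms an $\EE_\infty$-ring structure, and we factor the $\EE_\infty$ Jacobi orientation $\MSU\to\tmf^{t\T}$ through an $\EE_\infty$-map $\MSU\to\tjF$ which is surjective on homotopy groups.
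\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Let $\omega\colon\MU\br{2n}\to R$ be a map of $\EE_\infty$-rings and let $\T$ be the circle group. Carmeli and Luecke \cite{CL}, refining a construction of Ando--French--Ganter \cite{AFG}, attach to $\omega$ an $\EE_\infty$-map
\[\omega^\sharp\colon\MU\br{2n-2}\to R^{t\T}.\]
The price of the better source is a very large target, namely a ring of formal Laurent series. In the main example $\omega$ is the orientation $\sigma\colon\MU\br6\to\tmf$ of \cite{AHS,AHR}, and the series which occur are expansions of elliptic functions. So one expects the \emph{Jacobi orientation} $\sigma^\sharp\colon\MSU\to\tmf^{t\T}$ to factor, with all of its structure, through a ring of Jacobi forms. We prove this as an instance of a general criterion.

By a \emph{curve of genus $g$} over $R$ we mean a map of $\EE_\infty$-$R$-algebras $A\to R^{t\T}$ for which the augmentation $R^{h\T}\times_{R^{t\T}}A\to R$ has fiber $(\Sigma R)^{g}$. One should think of $A$ as the functions on a complete curve with one point removed, and of the map as Laurent expansion at that point. We work over \emph{tame} rings (Definition \ref{def:tame}). These include $\TMF$, $\Tmf$, and every even Landweber exact $\EE_\infty$-ring of height at most two. Write $z\in\pi_{-2}\Q^{h\T}$ for the first Chern class. Our first main result is as follows.

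\begin{introthm}[\ref{thm:lift}]\label{A}
Let $R$ be tame, let $A$ be a curve of genus $g$ over $R$, and let $n\ge3$. Let $f(x)=x+\sum_{i\geq1} f_ix^{i+1}$ with $f_i\in\pi_{2i}R_\Q$. The following are equivalent.
\begin{enumerate}
\item For all $k\ge n-1$ the series $(\log f)^{(k)}(z)$ is in the image of $\pi_{2k}A_\Q\to\pi_{2k}(R_\Q)^{t\T}$.
\item There is an $\EE_\infty$-map $\omega\colon\MU\br{2n}\to R$ with Hirzebruch series $x/f(x)$, and $\omega^\sharp$ lifts to an $\EE_\infty$-map $\MU\br{2n-2}\to A$.
\end{enumerate}
In this case $\omega$ is unique up to homotopy.
\end{introthm}

Where it applies, this strengthens the sharp construction at both ends. The output lands in $A$ rather than $R^{t\T}$, and the input $\omega$ is part of the conclusion.

The basic curve of genus one is the ring $\TJF$ of topological Jacobi forms of Bauer--Meier \cite{BM}, which is the ring of functions on the punctured universal oriented elliptic curve. For the Weierstrass $\sigma$-function, condition (1) follows from $(\log\sigma)''=-\wp$.

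\begin{introcor}[\ref{cor:periodic}]\label{B}
The Jacobi orientation $\MSU\to\TMF^{t\T}$ lifts to an $\EE_\infty$-map $\MSU\to\TJF$.
\end{introcor}

A map of spectra $\MSU\to\TJF$ refining the two-variable elliptic genus was constructed by Lin--Yamashita \cite{LY}, and Bauer--Yamashita showed that it is $\EE_1$ \cite[Theorem 3.6]{BY}.

Corollary \ref{B} does not yet recover the result of \cite{CL}, which concerns the connective ring $\tmf$. Bauer and Meier define a $\tmf$-module $\tjF=\tmf\otimes P_\infty$, where $P_\infty$ is the cofiber of the reduced transfer $\Sigma\CP^\infty\to\Sph$. They leave open whether it is a ring spectrum at all \cite[Remark 1.8]{BM}. Accordingly, the connective elliptic genus of \cite[Theorem 1.1]{BY} is only a map of spectra. Our second main result supplies the missing structure.

\begin{introthm}[\ref{thm:tjF}, \ref{prop:cells}, \ref{thm:jacobi}]\label{C}
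The module $\tjF$ admits the structure of an $\EE_\infty$-$\tmf$-algebra, with $\tjF[\Delta^{-24}]\simeq\TJF$ as $\EE_\infty$-rings. The $\EE_\infty$ Jacobi orientation $\sigma^\sharp$ is a composite of $\EE_\infty$-maps
\[\MSU\longrightarrow\tjF\longrightarrow\tmf^{t\T}.\]
\end{introthm}

Our last result says that the homotopy ring of this target cannot be made smaller, and that no other orientation could replace $\sigma$. Its first half relies on the computations of \cite{BM,BY}.

\begin{introthm}[\ref{thm:optimal}]
The map $\MSU\to\tjF$ is surjective on homotopy groups. For $n\ge3$ and an $\EE_\infty$-map $\omega\colon\MU\br{2n}\to\tmf$, the map $\omega^\sharp$ lifts to $\tjF$ if and only if $\omega$ is homotopic to the restriction of $\sigma$.
\end{introthm}

We do not claim that our lifts are unique, or that their underlying maps of spectra are those of \cite{LY,BY}.

The proof of Theorem \ref{A} rests on a change of parity. The obstruction to an orientation of $R$ is a map to $\Sigma\glone R$, whose higher homotopy is rationally odd. A curve lifts this obstruction to an \emph{Abel--Jacobi map} with values in a spectrum whose higher homotopy is rationally even, and such a map turns out to be detected rationally. The detection argument adapts methods of Ando--Hopkins--Rezk \cite{AHR} and Senger \cite{Senger}. The idea that the geometry of the elliptic curve should produce $\sigma$ goes back to Ando--Hopkins--Strickland \cite{AHS} and, in spectral form, to Lurie \cite{survey}.

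For Theorem \ref{C} we have to extend $\TJF$ across the cusp. The derived Tate curve of Davies--Linskens \cite{DL} lives over the punctured neighborhood of the cusp; see their introduction for the toric approach of Lurie and Smits. We instead attach $K(1)$-local cells, in the manner of Hopkins \cite{Hopkins}.

\subsection{Conventions}

\begin{itemize}
\item Rings, algebras, ring maps and orientations are $\EE_\infty$. A spectrum is \emph{even} if its odd homotopy groups vanish. We write $R_*=\pi_*R$ and $X_\Q=X\otimes\Q$.
\item The circle acts trivially on all rings. We regard $B\T=\CP^\infty$ as a pointed space, so $X\otimes B\T$ is reduced. Its tautological bundle is $L$.
\item We write $\ku\br{2m}=\Sigma^{2m}\ku$ for the connective covers of $\ku$, and $\MU\br{2m}$ for their Thom spectra. Thus $\bu=\ku\br2$ and $\MSU=\MU\br4$.
\item $C\mm r$ is the $\EE_\infty$-$C$-algebra obtained by freely killing $r\in\pi_*C$.
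\end{itemize}

\section{Recollection of the sharp construction}

\subsection{Orientations}

For $m\geq1$, the space $\Or_m(B)$ of ring maps $\MU\br{2m}\to B$ is the space of nullhomotopies of the $j$-homomorphism $j_B\colon\ku\br{2m}\to\Sigma\glone B$. The functor $B\mapsto\Map(\ku\br{2m},\Sigma\glone B)$ is corepresented by a group ring, so it preserves limits.

In particular, $V\mapsto\Sph^{V\otimes L}$ defines a map $\tilde\jmath\colon\bu\to\Sigma\glone\Sph^{h\T}$. The zero section $\Sph\to\Sph^{V\otimes L}$ becomes invertible in the Tate construction. This gives the \emph{Euler orientation} of \cite[\S3.4]{CL}, a nullhomotopy of the image of $\tilde\jmath$ in $\Sigma\glone\Sph^{t\T}$.

For $n\geq2$, multiplication by $1-L$ is a map
\[\mu\colon\ku\br{2n-2}\otimes B\T\to\ku\br{2n},\]
whose restriction to $\CP^1$ is an equivalence. The adjoint of $j_R\mu$ is the map $j-\tilde\jmath$ to $\Sigma\glone R^{h\T}$, with its evident nullhomotopy over the base point of $B\T$. An orientation $\omega\in\Or_n(R)$ thus gives a nullhomotopy $\omega\mu$ of $j-\tilde\jmath$. Adding the Euler orientation to it yields $\omega^\sharp\in\Or_{n-1}(R^{t\T})$. This is the construction of \cite[\S5.1]{CL}.

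\subsection{Rational formulas}

Let $B$ be a rational ring. It has an orientation $\omega_{\rm add}$ which factors through $\Q$. For $\omega\in\Or_m(B)$, let $\rho_k(\omega)\in\pi_{2k}B$ be the value of $\omega/\omega_{\rm add}$ on the generator of $\pi_{2k}\ku$. Then
\[(\rho_k)_{k\geq m}\colon\pi_0\Or_m(B)\to\prod_{k\ge m}\pi_{2k}B\]
is a bijection. For a series $f$ as in Theorem \ref{A}, let $\omega_f\in\Or_1(B)$ be the orientation in which $L$ has Euler class $f(z)$. We say that $\omega\in\Or_n(R)$ \emph{has Hirzebruch series $x/f(x)$} if its rationalization is the restriction of $\omega_f$.

\begin{lem}\label{lem:formula}
Regard $\omega_f$ as a point of $\Or_n(B)$. For $k\ge n-1$ we have
\[\rho_k(\omega_f^\sharp)=\rho_k(\omega_f)-(\log f)^{(k)}(z)\quad\in\quad\pi_{2k}B^{t\T}.\]
\end{lem}

\begin{proof}
Let $V$ have Chern roots $x_i$, and normalize it to have rank zero. Relative to $\omega_{\rm add}$, the $\omega_f$-Thom classes of $V$ and of $V\otimes L$, and the Thom class of $V\otimes L$ given by the Euler orientation, are respectively
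\[\prod_i\frac{f(x_i)}{x_i},\qquad\prod_i\frac{z\,f(x_i+z)}{(x_i+z)f(z)},\qquad\prod_i\frac{z}{x_i+z}.\]
So $\omega_f^\sharp/\omega_{\rm add}$ has characteristic series $f(x)f(z)/(xf(x+z))$. For a class with characteristic series $G$ we have $\sum_i\log G(x_i)=\sum_k(\log G)^{(k)}(0)\,\mathrm{ch}_k(V)$, and so its value on the generator of $\pi_{2k}\ku$ is $(\log G)^{(k)}(0)$.
\end{proof}

The orientation $\sigma\colon\MU\br6\to\tmf$ of \cite{AHR} refines the Witten genus. That is, its Hirzebruch series is $x/\sigma(x)$, where $\sigma(x)$ is the Weierstrass $\sigma$-function over $\pi_*\tmf_\Q=\Q[c_4,c_6]$.

\section{The Abel--Jacobi map}

\subsection{Curves}

A \emph{curve} over a ring $R$ is an $R$-algebra $A$ with an $R$-algebra map $A\to R^{t\T}$. A map of curves $(R,A)\to(R_1,A_1)$ consists of compatible ring maps $R\to R_1$ and $A\to A_1$. Put
\[\Gamma(A)=R^{h\T}\times_{R^{t\T}}A.\]
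This is an augmented $R$-algebra, and there is a natural cofiber sequence of $\Gamma(A)$-modules
\begin{equation}\label{eq:norm}
\Sigma R\otimes B\T_+\xrightarrow{\ N\ }\Gamma(A)\longrightarrow A.
\end{equation}
Let $\tau\in\pi_1\Gamma(A)$ be the image of the bottom cell.

\begin{defn}
The curve $A$ has \emph{genus $g$} if the fiber of $\Gamma(A)\to R$ is equivalent to $(\Sigma R)^g$ as an $R$-module, with $g$ finite. It is \emph{cubic} if $(1,\tau)\colon R\oplus\Sigma R\to\Gamma(A)$ is an equivalence. Cubic curves have genus one.
\end{defn}

\begin{lem}\label{lem:formal}
Curves have the following properties.
\begin{enumerate}
\item For a ring map $R\to R_1$ we have $\Gamma(R_1\otimes_RA)\simeq R_1\otimes_R\Gamma(A)$. Every map of cubic curves $(R,A)\to(R_1,A_1)$ induces an equivalence $R_1\otimes_RA\simeq A_1$.
\item Limits of curves exist, and a limit of cubic curves is cubic.
\item Suppose that $A$ is cubic and $\pi_{-1}R=0$, and let $r=\tau_{\ge0}R$. Then $\tau_{\ge0}(A\times_{R^{t\T}}r^{t\T})$ is a cubic curve over $r$.
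\item Suppose that $R$ is even, with orientation parameter $t$. Then $A$ is cubic if and only if
\[\pi_*A\oplus t^{-1}R_*\oplus tR_*[[t]]\longrightarrow R_*((t))\]
is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:norm}. For (2), let $R=\lim R_i$ and let $A$ be the pullback of $\lim A_i$ along $R^{t\T}\to\lim R_i^{t\T}$. Then $\Gamma(A)=\lim\Gamma(A_i)$.

For (3), let $Q=A\times_{R^{t\T}}r^{t\T}$. The ring $\Gamma(\tau_{\ge0}Q)$ is connective by \eqref{eq:norm}. The maps $\Gamma(\tau_{\geq 0}Q)\to\Gamma(Q)\to\Gamma(A)$ have cofibers $\tau_{<0}Q$ and $(\tau_{<0}R)^{h\T}$, which lie in negative degrees. Hence $\Gamma(\tau_{\ge0}Q)=\tau_{\ge0}\Gamma(A)=r\oplus\Sigma r$.

For (4), sequence \eqref{eq:norm} shows that $A$ is cubic exactly when $R\to A\to\Sigma^2R\otimes B\T$ is a cofiber sequence. The homotopy of the last term is $R_*((t))/t^{-1}R_*[[t]]$.
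\end{proof}

\begin{example}\label{ex:TJF}
Let $\mathcal E$ be the universal oriented elliptic curve \cite{Ell2}. Using the circle-equivariant ring $\TMF$ of Gepner--Meier \cite{GM}, one has \cite{BM}
\[\TJF=\Gamma(\mathcal E\smallsetminus0,\cO)=(\TMF\otimes S^{\infty L})^\T.\]
Borel completion makes $\TJF$ a curve over $\TMF$, with $\Gamma(\TJF)=\TMF^\T$. It is cubic. This is the equivalence $\TMF^\T\simeq\TMF\oplus\Sigma\TMF$ of \cite{GM}; locally on the moduli stack it says that $H^1(E,\cO)$ is free on the class of $t^{-1}$. On homotopy sheaves, the map to the Tate construction is Laurent expansion at the origin. Rationally $z$ is the logarithm of the formal group, so $\pi_*\TJF_\Q$ is generated over $\pi_*\TMF_\Q$ by $\wp(z)$ and $\wp'(z)$.
\end{example}

\subsection{The Jacobian}

\begin{construction}
The \emph{Jacobian} of a curve $A$ over $R$ is the spectrum
\[\Jac(A)=\fib\big(\Sigma\glone\Gamma(A)\to\Sigma\glone R\big).\]
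The Euler orientation glues $\tilde\jmath\colon\bu\to\Sigma\glone R^{h\T}$ to the zero map $\bu\to\Sigma\glone A$. The result is a map $\tilde\jmath_A\colon\bu\to\Sigma\glone\Gamma(A)$ which lifts $j_R$. Since $j_{\Gamma(A)}$ also lifts $j_R$, we obtain the \emph{Abel--Jacobi map}
\[\aj=j_{\Gamma(A)}-\tilde\jmath_A\colon\bu\to\Jac(A).\]
It is natural in $(R,A)$. Let $\Null_m(A)$ be the space of nullhomotopies of its restriction to $\ku\br{2m}$.
\end{construction}

The image of $\aj$ in $\Sigma\glone A$ is $j_A$, which gives a map $\Null_m(A)\to\Or_m(A)$. For the terminal curve $R^{t\T}$ we have $\Gamma=R^{h\T}$, and $\Null_{n-1}(R^{t\T})$ is the space of nullhomotopies of $j_R\mu$. By construction its point $\omega\mu$ maps to $\omega^\sharp$.

\begin{prop}\label{prop:square}
For every curve $A$ over a ring $R$ and every $n\geq2$, the square
\[\begin{tikzcd}
\Null_{n-1}(A)\ar[r]\ar[d]&\Or_{n-1}(A)\ar[d]\\
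\Null_{n-1}(R^{t\T})\ar[r]&\Or_{n-1}(R^{t\T})
\end{tikzcd}\]
is cartesian. In particular, lifts of $\omega^\sharp$ to $A$ correspond to lifts of $\omega\mu$ to $\Null_{n-1}(A)$.
\end{prop}

\begin{proof}
Consider the diagram
\[\begin{tikzcd}
\Jac(A)\ar[r]\ar[d]&\Sigma\glone\Gamma(A)\ar[r]\ar[d]&\Sigma\glone A\ar[d]\\
\Jac(R^{t\T})\ar[r]&\Sigma\glone R^{h\T}\ar[r]&\Sigma\glone R^{t\T}.
\end{tikzcd}\]
The left square is cartesian. The right square becomes cartesian after applying $\Map(\ku\br{2n-2},-)$. Now take spaces of paths from $0$ to the images of $\aj$.
\end{proof}

\section{Lifting the sharp construction}

\subsection{Tame rings}

\begin{defn}\label{def:tame}
A ring $R$ is \emph{tame} if the torsion in $\pi_kR$ has bounded exponent for each $k\ge0$, and the following hold at every prime $p$.
\begin{enumerate}
\item $R_{(p)}$ is $L_2$-local.
\item There is an $R$-algebra $B$ and an $R$-module equivalence $B\simeq R\otimes F$, where $F\neq0$ is a finite $p$-local spectrum with even cells, the lowest of dimension $0$. Moreover $\pi_kB=0$ for odd $k\ge-1$, and $(p,v_1)$ acts regularly on $\pi_{\ge0}B$.
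\end{enumerate}
\end{defn}

Here ``acts regularly'' means that $p$ is injective and that $v_1$ is injective modulo $p$. Note that $\pi_kR$ is torsion for odd $k>0$, since $R_\Q$ is a retract of $B_\Q$.

An even Landweber exact ring of height at most two is tame, with $F=\Sph_{(p)}$. The rings $\Tmf$ and $\TMF$ are tame as well. For $p\ge5$ take $F=\Sph_{(p)}$. For $p=2$ and $p=3$, Mathew \cite{Mathew} gives even complexes $F$, of dimension $12$ and $8$, for which $\tmf\otimes F$ is $\tmf_1(3)_{(2)}$ and $\tmf_1(2)_{(3)}$. These have homotopy $\Z_{(2)}[a_1,a_3]$ and $\Z_{(3)}[a_2,a_4]$. Extend scalars to $\Tmf$ or $\TMF$, and recall that $\pi_k\Tmf=0$ for $-21<k<0$.

\subsection{Rational detection}

\begin{lem}\label{lem:K1}
Let $Y$ be a $K(1)$-local even ring with torsion-free homotopy, and let $\xi$ be an even suspension of $\ku$. Then $[\Sigma\xi,Y]=0$, and a map $\xi\to Y$ which is zero on homotopy groups is null.
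\end{lem}

\begin{proof}
Let $\tilde Y=L_{K(1)}(\KU\otimes Y)$. By Landweber exactness it is even and torsion-free. The $Y_*/p$-algebra $\tilde Y_*/p$ classifies isomorphisms between two formal groups of height one. By Lazard's theorem it is the union of a sequence of finite \'etale faithfully flat extensions, so its quotient by $Y_*/p$ is projective. Hence $\tilde Y/Y$ is a retract of a completed free $Y$-module on even generators. The map $\tilde Y/Y\to\Sigma Y$ is then null, so $Y$ is a retract of $\tilde Y$. We may therefore assume that $Y$ is a $\KU$-algebra.

Now $L_{K(1)}\xi=\KU_p$, and $L_{K(1)}(\KU\otimes\KU)$ is a completed free $\KU$-module whose $\pi_0$ is the ring $C(\Z_p^\times,\Z_p)$ of continuous functions. So
\[[\Sigma^i\xi,Y]=\Hom(C(\Z_p^\times,\Z_p),\pi_iY),\]
which vanishes for $i=1$. A map that is zero on homotopy groups kills $x^k$ for all $k\geq m$, for some $m\geq0$. As $\pi_0Y$ is torsion-free, it kills all the functions $x^m\binom xi$. These span a dense subgroup by Mahler's theorem.
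\end{proof}

The first step of the next proof follows the analysis of $\glone R\to L_n\glone R$ in \cite{AHR}.

\begin{prop}\label{prop:rigid}
Let $R$ be tame and let $M$ be $R$ or $(\Sigma^2R)^g$. Let $X$ be a spectrum such that
\begin{enumerate}
\item[(a)] $\Omega^{\infty+2}X\simeq\Omega^{\infty+2}M$ as pointed spaces, and
\item[(b)] $\Map_*(K(\Z/p,q),\Omega^\infty X_{(p)})$ is contractible for all primes $p$ and all $q\ge3$.
\end{enumerate}
Let $\xi=\ku\br{2m}$ with $m\ge2$. Then a map $\alpha\colon\xi\to X$ which is zero on rational homotopy groups is null.
\end{prop}

\begin{proof}
\emph{Step 1: at each prime, $X_{(p)}\to L_2X$ is an isomorphism on $\pi_k$ for $k\ge4$.}
By (a) and the Bousfield--Kuhn functor \cite{Kuhn}, we have $L_{T(i)}X\simeq L_{T(i)}M$ for $i=1,2$. These spectra are $L_2$-local. Hence $L_2^fX=L_2X$ and
\begin{equation}\label{eq:BK}
L_{K(i)}X\simeq L_{K(i)}M\qquad(i=1,2).
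\end{equation}
Let $d$ be the fiber of $X_{(p)}\to L_2^fX$. Put $V_0=\Sph_{(p)}$ and let $V_{i+1}$ be the cofiber of a $v_i$-self map of $V_i$, with $v_0=p$. A high suspension of the dual of $V_3$ is a suspension spectrum. So (a) identifies $\pi_k(V_3\otimes X)$ with $\pi_k(V_3\otimes M)=0$ for $k\gg0$, and $V_3\otimes d$ is bounded above. If $i\le2$ and $V_{i+1}\otimes d$ is bounded above, then $v_i$ is injective on $\pi_k(V_i\otimes d)$ for $k\gg0$. Since $v_i^{-1}V_i\otimes d=0$, the spectrum $V_i\otimes d$ is bounded above too.

Thus $d$ is bounded above, and its homotopy is $p$-power torsion. Suppose that its top homotopy group is in degree $q\ge3$, and let $K=K(\Z/p,q)$. This space is $L_2$-acyclic \cite{RW}, so (b) implies that $\Map_*(K,\Omega^\infty d)$ is contractible. But its set of components is $\Hom(\Z/p,\pi_qd)\neq0$. Hence $\pi_kd=0$ for $k\ge3$.

\emph{Step 2: it suffices to show that $\alpha$ is null in $\hat X=(L_2X)^\wedge_p$ for every $p$.}
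For $k\ge4$ the torsion in $\pi_kX$ has bounded exponent, and it is the whole group if $k$ is odd. By Step 1 the same holds for $L_2X$. So $(\prod_pX^\wedge_p)_\Q$ and $\hat X_\Q$ have no homotopy in odd degrees $\ge5$, and all maps from $\Sigma\xi$ to them are null. The two arithmetic squares now give injections
\[[\xi,X]\hookrightarrow[\xi,X_\Q]\times\prod_p[\xi,X^\wedge_p],\qquad[\xi,X_{(p)}]=[\xi,L_2X]\hookrightarrow[\xi,X_\Q]\times[\xi,\hat X].\]
The claim follows, since $\alpha$ is null in $X_\Q$.

\emph{Step 3.} As $\xi$ is $K(2)$-acyclic, the chromatic fracture square and \eqref{eq:BK} give an exact sequence
\[[\Sigma\xi,L_{K(1)}L_{K(2)}M]\to[\xi,\hat X]\to[\xi,L_{K(1)}M].\]
For any $p$-local spectrum $Y$, the mapping spectrum $\hom(\xi,Y)$ is a $\ku$-module. Since $\ku\otimes F$ is free, a bottom cell of $F$ induces a split injection $[\Sigma^i\xi,Y]\to[\Sigma^i\xi,Y\otimes F]$. Now $M\otimes F$ is a finite sum of even suspensions of $B$. The rings $L_{K(1)}B$ and $L_{K(1)}L_{K(2)}B$ depend only on $\tau_{\ge0}B$. Their homotopy is obtained from $\pi_{\geq0}B$ by localizing and completing, and it is even and torsion-free because $(p,v_1)$ acts regularly. Lemma \ref{lem:K1} shows that the left group above is zero, and that $\alpha$ maps to zero in the right group.
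\end{proof}

\begin{lem}\label{lem:hyp}
Let $R$ be tame and let $A$ be a curve of genus $g$ over $R$. Then $\glone R$ and $\Jac(A)$ satisfy the hypotheses of Proposition \ref{prop:rigid}.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma(A)$. Subtracting $1$ proves (a), with $M=R$ and $M=(\Sigma^2R)^g$ respectively. Condition (b) depends only on simply connected covers, so we may replace $R$ and $\Gamma$ by their $p$-localizations. Both are then $L_2$-local. Since $K=K(\Z/p,q)$ is $L_2$-acyclic, the spaces $\Map_*(K,\GL_1R)$ and $\Map_*(K,\GL_1\Gamma)$ are contractible. This settles the case of $\glone R$. For $\Jac(A)$, it remains to show that a pointed map $K\to B\GL_1\Gamma$ is null if it becomes null in $B\GL_1R$.

We claim that $R\otimes_\Gamma-$ is conservative. Let $b=\tau_{\ge0}B$ and $\gamma=\tau_{\ge0}(B\otimes_R\Gamma)$. Then $\pi_*\gamma=b_*\oplus J$, where the augmentation ideal $J$ is free over $b_*$ on $g$ classes of degree one. By parity $J^2=0$. The bar resolution shows that $\mathrm{Ext}_{\pi_*\gamma}(J,J)$ lies in even total degree. So the identity of $J$ is realized by an equivalence of $\gamma$-modules $(\Sigma b)^g\simeq\fib(\gamma\to b)$. Consequently $B\otimes_R\Gamma=B\otimes_b\gamma$ is built from finitely many copies of $B$ as a $\Gamma$-module. If $R\otimes_\Gamma U=0$, it follows that $F\otimes U=B\otimes_RU=0$. Then $U=0$ by the thick subcategory theorem \cite{HS}, which proves the claim.

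A pointed map $K\to B\GL_1\Gamma$ is a local system $\mathcal L$ of $\Gamma$-modules with fiber $\Gamma$ at the base point. If it is trivial over $R$, then $\Gamma\to\operatorname{colim}_K\mathcal L$ becomes the equivalence $R\to R\otimes K_+$ after base change. By the claim it is an equivalence. As $K$ is connected, the colimit cone trivializes $\mathcal L$.
\end{proof}

\subsection{The lifting theorem}

\begin{thm}\label{thm:lift}
Let $R$ be tame, let $A$ be a curve of genus $g$ over $R$, and let $n\ge3$. Then conditions (1) and (2) of Theorem \ref{A} are equivalent. Moreover, an orientation $\MU\br{2n}\to R$ is determined up to homotopy by its rationalization.
\end{thm}

\begin{proof}
The last statement is Proposition \ref{prop:rigid} for $\glone R$. By Lemma \ref{lem:formula}, condition (1) says precisely that $\omega_f^\sharp\in\Or_{n-1}((R_\Q)^{t\T})$ lifts to $A_\Q$. So (2) implies (1).

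Assume (1), and let $\xi=\ku\br{2n-2}$. By Proposition \ref{prop:square} there is a point $h_0\in\Null_{n-1}(A_\Q)$ lying over $\omega_f\mu$. In particular $\aj|_\xi$ is zero on rational homotopy groups. By Proposition \ref{prop:rigid} for $\Jac(A)$, it is null. Choose $h\in\Null_{n-1}(A)$ and let $\hat h$ be its image in $\Null_{n-1}(R^{t\T})$. This is a nullhomotopy of $j_R\mu$, so its restriction to $\xi\otimes\CP^1\simeq\ku\br{2n}$ is an orientation $\omega\in\Or_n(R)$.

The components of $\Null_{n-1}(A_\Q)$ form a torsor under
\[[\Sigma\xi,\Jac(A_\Q)]=\prod_{k\ge n-1}(\pi_{2k-1}R_\Q)^g=0.\]
So $h$ rationalizes to $h_0$, and $\hat h$ rationalizes to $\omega_f\mu$. Restricting to $\CP^1$, we see that $\omega$ rationalizes to $\omega_f$.

It follows that $\hat h$ and $\omega\mu$ differ by a map $\xi\otimes B\T\to\glone R$ which is zero on rational homotopy groups. Since $\xi\otimes B\T\simeq\bigoplus_{m\ge n}\ku\br{2m}$, this map is null by Proposition \ref{prop:rigid}. Hence $h$ is a lift of $\omega\mu$, and Proposition \ref{prop:square} turns it into a lift of $\omega^\sharp$.
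\end{proof}

\begin{cor}\label{cor:periodic}
The map $\sigma^\sharp\colon\MSU\to\TMF^{t\T}$ lifts to a ring map $\MSU\to\TJF$.
\end{cor}

\begin{proof}
For $k\ge2$, the series $(\log\sigma)^{(k)}=-\wp^{(k-2)}$ is a polynomial in $\wp$ and $\wp'$ over $\Q[c_4,c_6]$. Apply Theorem \ref{thm:lift} to Example \ref{ex:TJF}, with $n=3$.
\end{proof}

\section{Connective Jacobi forms and the Jacobi orientation}

In this section we descend the curve $\TJF$ to $\tmf$. The map $\Tmf\to\TMF$ is a $K(2)$-equivalence at every prime, so the work is $K(1)$-local and rational.

\subsection{Crossing the cusp}

Fix a prime $p$, and put
\[R=L_{K(1)}\Tmf,\quad R_\circ=L_{K(1)}\TMF,\quad R_{ss}=L_{K(1)}L_{K(2)}\TMF,\quad A_\circ=L_{K(1)}\TJF.\]

\begin{prop}\label{prop:cusp}
There are a cubic curve over $R$ and a ring map $\ell\colon R\to R_\circ$ with the following properties. The base change of the curve along $\ell$ is $R_\circ\otimes_{\TMF}\TJF$. The map $\ell$ agrees with the canonical map on homotopy groups, and the two become homotopic as ring maps to $R_{ss}$.
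\end{prop}

For odd $p$ the map $\ell$ will be the canonical one. We first collect what we need about $K(1)$-local rings and about $R$; see \cite{Hopkins,Behrens,Laures}. In the rest of this subsection, tensor products, free algebras and Tate constructions are $K(1)$-localized unless we say otherwise. Angle brackets denote $p$-completed polynomial rings.

Let $\Sph'$ be the homotopy fixed points of $\KU_p$ under $1+p\Z_p$, or under $1+4\Z_2$ if $p=2$. It is a faithful Galois extension of $L_{K(1)}\Sph$, with group $G=\F_p^\times$ or $G=C_2$. Write $C'=\Sph'\otimes C$. Then $R'$ is the even periodic, torsion-free elliptic spectrum of the Igusa cover of the ordinary locus, cusps included. The ring $R_\circ'$ is obtained from it by inverting $\Delta$. The generalized elliptic curve over $R'$ has an equation $W(x,y)=0$ of the following form.

\begin{itemize}
\item If $p$ is odd, then $R$ is even and $W=y^2-x^3-a_2x^2-a_4x-a_6$, where $a_i\in\pi_{2i}R$, $|x|=4$ and $|y|=6$.
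\item If $p=2$, then $R_*=\KO_*\otimes\Z_2\br s$ and $\pi_0R'=\Z_2\br s$, where $s=(j-1728)^{-1}$ and $j$ now denotes the $j$-invariant. We take $|x|=|y|=0$ and
\[W=y^2+xy-x^3+(1+36x)s.\]
(This equation trivializes the sheaf of invariant differentials by $(E_6/E_4)^{1/2}$, whose $q$-expansion is $1$ modulo $4$. So the double cover it defines is the Igusa cover.) The group $G$ acts trivially on $\pi_0R'$, by $-1$ on $\pi_2R'$, and by inversion on the curve. The homotopy of $R_\circ$ and $R_{ss}$ is obtained by replacing $\Z_2\br s$ with $\Z_2\br{s^{\pm1}}$ and $\Z_2((j))^\wedge_2$.
\end{itemize}

Let $\theta$ be the $K(1)$-local power operation on $\pi_0$, and let $\psi(c)=c^p+p\theta c$. For odd $p$, choose a unit $a\in\pi_2R'$ which lifts the $(p-1)$st root of the Hasse invariant and is an eigenvector for $G$. Then $c\mapsto a^k\theta(c/a^k)$ preserves $G$-invariant elements of degree $2k$. In this way we extend $\theta$ to all even homotopy groups of $R$-algebras.

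Let $C$ be even and torsion-free. The free algebra $C\{x_1,\dots,x_m\}$, on classes in degrees where $\theta$ is defined, has homotopy $C_*\br{\theta^nx_i:n\ge0}$. Let $g_i\in C_*\br{x_1,\dots,x_m}$. Then $\theta^n(\theta x_i-g_i)$ is $\theta^{n+1}x_i$ plus a series in the $\theta^{e}x_l$ with $e\le n$. This triangular change of variables gives
\begin{equation}\label{eq:cells}
\pi_*\big(C\{x_1,\dots,x_m\}\mm(\theta x_i-g_i)\big)=C_*\br{x_1,\dots,x_m}.
\end{equation}
Homotopy classes of maps from this algebra to an even $C$-algebra are the same as solutions of the equations $\theta x_i=g_i$.

At $p=2$ we also use Hopkins' presentation of $R$. Let $T=L_{K(1)}\Sph\mm\zeta$, where $\zeta$ generates $\pi_{-1}L_{K(1)}\Sph$. The nullhomotopy of $\zeta$ defines a class $b$ in the $K$-homology of $T$, and $\psi b-b$ comes from a class $f_0\in\pi_0T$. Then
\[\pi_*T=\KO_*\otimes\Z_2\br{\theta^nf_0:n\geq0},\qquad R\simeq T\mm(\theta f_0-h(f_0)),\qquad\pi_0R=\Z_2\br{f_0}\]
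for some $h(f_0)\in\Z_2\br{f_0}$. The homotopy of $T'$ is obtained by replacing $\KO_*$ with $\KU_*$.

\begin{proof}[Proof of Proposition \ref{prop:cusp}]
\emph{Step 1: the algebra to be realized.}
Let $\cO=R'_*\br{x,y}/(W)$, so that $\pi_*A'_\circ$ is the completion of $\cO[\Delta^{-1}]$. The functions $x$ and $y$ have expansions in $R'_*((t))$, with poles of order $2$ and $3$ and invertible leading coefficients. Therefore
\begin{equation}\label{eq:split}
\pi_*(R')^{t\T}=\cO\oplus t^{-1}R'_*\oplus tR'_*[[t]],
\end{equation}
and similarly over $R'_\circ$. It follows that $\cO$ is the intersection of $\pi_*A'_\circ$ and $\pi_*(R')^{t\T}$ inside $\pi_*(R'_\circ)^{t\T}$. So $\cO$ is stable under $\theta$ and $G$. The inversion automorphism of $\TJF$ fixes $x$, and hence also $\theta x$. Thus $\theta x=g(x)$ for some $g\in R_*\br x$. Put
\[P_x=R\{x\}\mm(\theta x-g(x)).\]
In the next two steps we construct $\ell$, a $P_x$-algebra $A_1$, and a map $A_1\to A_\circ$ covering $\ell$ which identifies $\pi_*A_1'$ with $\cO$.

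\emph{Step 2: odd primes.}
Lift $\theta y$ to a series $g_1\in R_*\br{x,y}$ and let $P=P_x\{y\}\mm(\theta y-g_1)$. By \eqref{eq:cells} we have $P_*=R_*\br{x,y}$, and there is a map $P\to A_\circ$ whose kernel on homotopy is $(W)$. Hence $\theta W=c_0W$ for some $c_0\in\pi_0P$. The ring
\[D=R\{c\}\{w\}\mm(\theta w-cw),\qquad |c|=0,\quad|w|=12,\]
has homotopy $R\{c\}_*\br w$. Map it to $P$ by $(c,w)\mapsto(c_0,W)$, and to $R\{c\}$ by $(c,w)\mapsto(c,0)$. Let $A_1=P\otimes_DR\{c\}$. As a $P$-module this is the cofiber of $W$, so it has the required homotopy.

Map $R\{c\}$ to $A_\circ$ by sending $c$ to the image of $c_0$. The two resulting maps $D\to A_\circ$ agree on $c$ and $w$. They are homotopic because $A_\circ$ is even. This gives the map $A_1\to A_\circ$.

\emph{Step 3: the prime $2$.}
Put $u=y$ and $v=-x-y$, so that $G$ swaps $u$ and $v$. The equation $W=0$ reads $(1+36x)s=x^3+uv$. Hence $\cO_0=\Z_2\br{u,v}$. In this ring write $\theta u=g_1(u,v)$ and $f_0=H(u,v)$; the series $H$ is symmetric.

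Let $P_0$ be the free $T$-algebra on the dual of $\Sph'$. A map $P_0\to C$ is a point of $\Omega^\infty C'$, and $P_0'=T'\{u,v\}$. Let $P=P_0\otimes_{P_0}T$, formed along the maps classifying $\theta u-g_1(u,v)$ and $0$. By \eqref{eq:cells}, $P'_*=T'_*\br{u,v}$. Every symmetric series lifts to $\pi_0P$, because $uv$ is a norm and $u^iv^k+u^kv^i$ is a transfer. So we can form
\[A_1=P\mm(f_0-H).\]
The element $\theta^n(f_0-H)$ is $\theta^nf_0$ plus a series in $u$, $v$ and the earlier $\theta^if_0$. Hence $\pi_*A_1'=\cO$.

As a $\Z_2\br s$-module, $\cO_0$ has the topological basis $1,x^iu,x^iv$ for $i\ge0$. So it is the sum of $\Z_2\br s$ and an induced $G$-module. The homotopy fixed point spectral sequences of $A_1$ and $A_\circ$ therefore agree in positive filtration with those of $R$ and $R_\circ$. For $A_1$ the differentials are determined by the map from $T$, which is onto in positive filtration. We conclude that
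\[\pi_0A_1\subset\pi_0A_1',\qquad\pi_0A_\circ\subset\pi_0A'_\circ,\qquad\pi_1A_\circ=\pi_1R_\circ=\eta\,\F_2[s^{\pm1}].\]
The second inclusion shows that the relations defining $A_1$ hold in $A_\circ$, so there is a $T$-algebra map $A_1\to A_\circ$ sending $u$ to $u$. The first shows that $\theta f_0-h(f_0)$ vanishes in $A_1$. A nullhomotopy $\nu$ of this element makes $A_1$ an $R$-algebra. For the same reason, $x=-\mathrm{tr}(u)\in\pi_0A_1$ then defines a map $P_x\to A_1$.

The image of $\nu$ in $A_\circ$ differs from the nullhomotopy given by $R\to R_\circ\to A_\circ$ by a class $\delta\in\pi_1R_\circ$. Define the $T$-algebra map $\ell\colon R\to R_\circ$ by changing the canonical nullhomotopy by $\delta$. Then $A_1\to A_\circ$ covers $\ell$. Since $T_*\to R_*$ and $T'_*\to R'_*$ are onto, $\ell$ induces the canonical maps on $R_*$ and $R'_*$. Choosing $t$ over $T'$, we get the same conclusion for $R'_*((t))$.

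It remains to compare the two maps to $R_{ss}$. After changing $\nu$ by an element of $\eta\F_2[s]$, we may assume that $\delta\in\eta\F_2[j]$. Consider the fiber sequence of spaces of ring maps
\[\Map_T(R,R_{ss})\to\Map(R,R_{ss})\to\Map(T,R_{ss}).\]
It suffices to find a loop in the base along which $\theta f_0-h(f_0)$ traces out $\delta$. Translating the nullhomotopy of $\zeta$ by a class $e$ replaces $b$ with $b\pm e$, and so changes $f_0$ by $\pm(\psi e-e)$. (This may be checked in the $K$-homology of $T\{e\}$.) Apply this in the ring $R_{ss}^{S^1}$, to the square-zero class $e=c\eta$ with $c\in\pi_0R_{ss}$.

The image of $\pi_1L_{K(1)}\Sph$ in $\pi_1R_{ss}$ is generated by $\eta$. So $\theta e=\psi(c)\theta\eta=\kappa c^2\eta$ for a constant $\kappa\in\F_2$, and $\psi e=0$. Thus $f_0$ becomes $f_0+e$, and $\theta f_0-h(f_0)$ traces out
\[(\kappa c^2+wc)\,\eta,\qquad\text{where }w=f_0+h'(f_0).\]
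Modulo $2$ the derivative $h'$ contains only even powers. So $w$ is a nonconstant element of $\F_2[f_0]=\F_2[j^{-1}]$, and $w^{-1}\in j\F_2[[j]]$. The map $c_1\mapsto c_1+\kappa w^{-2}c_1^2$ is therefore a bijection of $\F_2[[j]]$. Taking $c=w^{-1}c_1$ for a suitable $c_1$ produces $\delta$.

\emph{Step 4: Laurent expansion.}
Let $p$ be arbitrary, and let $C$ be $R^{t\T}$ or $R_\circ^{t\T}$, the latter being an $R$-algebra via $\ell$. We claim that, up to homotopy, there is a unique $R$-algebra map $A_1\to C$ which induces Laurent expansion $\cO\to C'_*$.

Higher $G$-cohomology vanishes on equivariant $C'_*$-modules. For odd $p$ this is clear, and for $p=2$ it holds because $x=-\mathrm{tr}(u)$ is a unit in $C'_*$. So $C$ is even, with $C_*=(C'_*)^G$. Hence there is a unique homotopy class of maps $P_x\to C$ sending $x$ to its expansion. Now
\[\pi_*(C\otimes_{P_x}A_1)'=C'_*[y]/(W)\cong C'_*\times C'_*,\]
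since the expansion of $y$ is a root of $W$ at which $\partial W/\partial y$ is a unit. The idempotent belonging to this root is $G$-invariant, so it splits a factor $C$ off $C\otimes_{P_x}A_1$. A $P_x$-algebra map $A_1\to C$ induces Laurent expansion exactly when it comes from the projection to this factor. This proves the claim.

Existence gives a map $A_1\to R^{t\T}$. Uniqueness makes it compatible with $A_\circ\to R_\circ^{t\T}$ as a map of $R$-algebras. Finally, pull back $A_1$ and $A_\circ$ from the localized Tate constructions to the unlocalized ones. The first resulting curve has $\Gamma=R^{h\T}\times_{L_{K(1)}R^{t\T}}A_1$. It is cubic by \eqref{eq:split} and the faithfulness of $\Sph'$. Likewise the second is cubic. It receives a map from $\TJF$, so it is $R_\circ\otimes_\TMF\TJF$ by Lemma \ref{lem:formal}(1).
\end{proof}

\subsection{The ring of connective topological Jacobi forms}

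Let $A_0=\tmf_\Q[x,y]\mm W$, where now $W=y^2-x^3+c_4x/48+c_6/864$. The assignment $(x,y)\mapsto(\wp(z),\wp'(z)/2)$ makes $A_0$ a cubic curve over $\tmf_\Q$, by Lemma \ref{lem:formal}(4).

\begin{lem}\label{lem:rational}
Let $R$ be an even $\tmf_\Q$-algebra, and let $A$ be a cubic curve over $R$ such that $\pi_*A\subset R_*((z))$ contains $\wp$ and $\wp'$. Then the space of maps of curves $A_0\to A$ covering $\tmf_\Q\to R$ is nonempty and connected.
\end{lem}

\begin{proof}
This space is a fiber of $\Map_{\tmf_\Q}(A_0,A)\to\Map_{\tmf_\Q}(A_0,R^{t\T})$. For an even algebra $C$, the components of $\Map_{\tmf_\Q}(A_0,C)$ are the solutions of $W=0$. The fundamental group at a solution is the cokernel of $(\partial_xW,\partial_yW)\colon\pi_6C\oplus\pi_8C\to\pi_{14}C$. For $C=R^{t\T}$ this cokernel vanishes, because $\wp'$ is a unit.
\end{proof}

\begin{thm}\label{thm:tjF}
There is a cubic curve $\tjF$ over $\tmf$, with $\tjF_\Q\simeq A_0$, and a commutative diagram of rings
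\[\begin{tikzcd}
\tmf\ar[r]\ar[d,"\ell"]&\tjF\ar[r]\ar[d]&\tmf^{t\T}\ar[d,"\ell^{t\T}"]\\
\TMF\ar[r]&\TJF\ar[r]&\TMF^{t\T}.
\end{tikzcd}\]
Here $\ell$ induces the usual inclusion of modular forms, and the first two vertical maps are localizations at $\Delta^{24}$.
\end{thm}

\begin{proof}
By chromatic fracture and the last assertion of Proposition \ref{prop:cusp},
\[\Tmf^\wedge_p\simeq R\times_{R_{ss}}L_{K(2)}\TMF\simeq R\times_{\ell,R_\circ}\TMF^\wedge_p.\]
Glue the curve of that proposition to the base change of $\TJF$ to $\TMF^\wedge_p$. Then take the limit over the set of all primes and pass to connective covers, using Lemma \ref{lem:formal}(2) and (3). We obtain a cubic curve $\hat A$ over $\tmf^\wedge=\prod_p\tmf^\wedge_p$ and a ring map $\hat\ell\colon\tmf^\wedge\to\TMF^\wedge$. The base change of $\hat A$ along $\hat\ell$ is $\TMF^\wedge\otimes_\TMF\TJF$.

On rational homotopy $\hat\ell$ is the usual map, and in particular it is injective. By Lemma \ref{lem:formal}(4), $\pi_*\hat A_\Q$ consists of those Laurent series over $\pi_*(\tmf^\wedge)_\Q$ which lie in the homotopy of the base change of $\TJF$. So it contains $\wp$ and $\wp'$.

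Since $\tmf_\Q$ is free on $c_4$ and $c_6$, there is a commutative diagram of rings
\[\begin{tikzcd}
\tmf^\wedge\ar[r]\ar[d,"\hat\ell"]&(\tmf^\wedge)_\Q\ar[d]&\tmf_\Q\ar[l]\ar[d]\\
\TMF^\wedge\ar[r]&(\TMF^\wedge)_\Q&\TMF_\Q.\ar[l]
\end{tikzcd}\]
By Lemma \ref{lem:rational} it lifts to a diagram of cubic curves, with $\hat A\to\hat A_\Q\leftarrow A_0$ on top and the base changes of $\TJF$ below. The limits of the two rows give a map of cubic curves $(\tmf,\tjF)\to(\TMF,\TJF)$.

The map $\ell$ induces the usual map on homotopy after rationalization, after $K(1)$-localization and after $K(2)$-localization. At every prime $\tmf[\Delta^{-24}]$ and $\TMF$ are $L_2$-local, so $\ell$ induces an equivalence between them. The statement about $\tjF$ follows from Lemma \ref{lem:formal}(1).
\end{proof}

\begin{rem}
Because of the class $\delta$ at the prime $2$, the map $\ell$ may differ from a previously chosen map $\tmf\to\TMF$ by an automorphism of $\TMF$ which fixes all modular forms. This does not affect $\sigma\colon\MU\br6\to\TMF$, by the last assertion of Theorem \ref{thm:lift}.
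\end{rem}

The following proposition justifies the name $\tjF$. For $\TJF$ it is \cite[Theorem 1.7]{BM}.

\begin{prop}\label{prop:cells}
Every cubic curve $A$ over a ring $R$ is equivalent to $R\otimes P_\infty$ as an $R$-module.
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma(A)$, and let $\lambda\colon\Gamma\to\Sigma R$ be the coefficient of $\tau$. The pairing $(a,b)\mapsto\lambda(ab)$ is perfect, as one sees in the basis $1,\tau$. So $\Gamma\simeq\hom_R(\Gamma,\Sigma R)$ as $\Gamma$-modules. Under this equivalence the map $N$ of \eqref{eq:norm} is the $\Gamma$-linear adjoint of $\lambda N\colon\Sigma R\otimes B\T_+\to\Sigma R$.

The map $\lambda N$ is a class in $\pi_0R^{h\T}$ which restricts to $1$ at the base point, so it is a unit. Multiplication by this unit is a $\Gamma$-linear automorphism of $\Sigma R\otimes B\T_+$. After composing with its inverse, we may assume that $\lambda N$ is the collapse map. Evaluation at $1$ and $\tau$ then identifies $N$ with a map
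\[\Sigma R\otimes B\T_+\to\Sigma R\oplus R.\]
Its first component is the collapse map. Its second is the image of $\tau$ in $\pi_1R^{h\T}$, which is the circle transfer. The cofiber is $R\otimes P_\infty$.
\end{proof}

\subsection{The Jacobi orientation}

\begin{thm}\label{thm:jacobi}
The Jacobi orientation $\sigma^\sharp\colon\MSU\to\tmf^{t\T}$ lifts to a ring map $\MSU\to\tjF$.
\end{thm}

\begin{proof}
Let $\bar A=\Tmf\otimes_\tmf\tjF$, a cubic curve over the tame ring $\Tmf$. All derivatives of $\wp$ lie in $\pi_*A_0$. So by Theorem \ref{thm:lift} the image of $\sigma^\sharp$ in $\Tmf^{t\T}$ lifts to $\bar A$. As $\MSU$ is connective, we obtain a ring map
\[\MSU\to\tau_{\ge0}\big(\bar A\times_{\Tmf^{t\T}}\tmf^{t\T}\big)\]
which lifts $\sigma^\sharp$. By Lemma \ref{lem:formal}(3) the target is a cubic curve over $\tmf$. It receives a map from $\tjF$, and this map is an equivalence by Lemma \ref{lem:formal}(1).
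\end{proof}

A similar pullback, formed in spectra and over $\TMF$, is used in \cite[\S4]{BY}.

\begin{rem}
Let $R$ be a $\tmf$-algebra and let $\omega\colon\MSU\to R$ be an orientation extending $\sigma$. The Euler--Tate class of $\omega$ is the quotient $\omega/\sigma^\sharp$ \cite[\S5.1]{CL}. By Theorem \ref{thm:jacobi}, it lifts from $\glone R^{t\T}$ to $\glone(R\otimes_\tmf\tjF)$.
\end{rem}

Let $\jF$ be the stabilized ring of integral weak Jacobi forms, and let $\mathcal I\subset\jF$ be the image of the two-variable elliptic genus on $\MSU_*$. We need three facts about the spectrum $\tmf\otimes P_\infty$, from \cite[\S6]{BM} and \cite[Corollary 1.3 and \S5]{BY}:
\begin{itemize}
\item all of the torsion in its homotopy is divisible by $\eta$;
\item the zero line of its Adams--Novikov spectral sequence is isomorphic to $\jF$;
\item under this isomorphism the image of the edge map is $\mathcal I$, which has finite index in each degree.
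\end{itemize}

\begin{thm}\label{thm:optimal}
Every lift as in Theorem \ref{thm:jacobi} is surjective on homotopy groups. If $n\ge3$ and $\omega\in\Or_n(\tmf)$, then $\omega^\sharp$ lifts to $\tjF$ if and only if $\omega$ is homotopic to the restriction of $\sigma$.
\end{thm}

\begin{proof}
Let $\Lambda$ be $\pi_*\tjF$ modulo torsion, and let $E^0\supset\Lambda$ be the zero line. The map $\tjF\to\TJF$ sends $E^0$ injectively to integral Jacobi forms which lie in $\pi_*A_0=\jF\otimes\Q$. So it embeds $E^0$ in $\jF$. The Hirzebruch series of $\sigma^\sharp$ is $x\sigma(x+z)/(\sigma(x)\sigma(z))$, so our lift induces the two-variable elliptic genus. We get inclusions
\[\mathcal I\subset\Lambda\subset E^0\subset\jF.\]
In each degree, the index of $\Lambda$ in $E^0$ depends only on the underlying spectrum of $\tjF$. By the facts above it equals the index of $\mathcal I$ in $\jF$. Hence $\mathcal I=\Lambda$. The image of $\MSU_*$ is thus a subring which contains $\eta$ and surjects onto $\pi_*\tjF/(\eta)$. By induction on the degree it is all of $\pi_*\tjF$.

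For the second statement, one direction is Theorem \ref{thm:jacobi}. Conversely, suppose that $\omega^\sharp$ lifts, and let $x/f(x)$ be a Hirzebruch series for $\omega$. By Lemma \ref{lem:formula}, the power series $(\log(f/\sigma))^{(n-1)}(z)$ lies in $\pi_*A_0$. It has no pole, so it is constant. Hence $\rho_k(\omega)=\rho_k(\sigma)$ for all $k\ge n$. Orientations of $\tmf$ and of $\Tmf$ are the same, so $\omega\simeq\sigma$ by Theorem \ref{thm:lift}.
\end{proof}

\section{Further directions}

The proof of Theorem \ref{thm:lift} chooses a nullhomotopy of the Abel--Jacobi map, and it makes no use of a group structure on the curve. That structure might single out a preferred choice.

\begin{ques}
Is there a canonical lift $\MSU\to\tjF$? Can it be chosen so that its underlying map of spectra is the one in \cite{BY}?
\end{ques}

For a curve of genus zero the Jacobian vanishes. The Abel--Jacobi map is then canonically null, and one obtains orientations $\MU\to A$ and $\MSU\to R$ with no hypothesis on $R$. The quotient of an elliptic curve by inversion has genus zero, and it is attached to the group $\mathrm{Sp}(1)$ in the way that the curve itself is attached to $\T$.

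\begin{ques}
Does a quaternionic version of the Abel--Jacobi map give a canonical construction of the string orientation of $\tmf$?
\end{ques}

Finally, Proposition \ref{prop:square} holds over every ring, whereas our proof of rational detection is limited to height two.

\begin{ques}
Does Theorem \ref{A} hold for even Landweber exact rings of larger height, once $n$ is large enough?
\end{ques}

\end{document}
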